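\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Proving the Lack of Synchronization on Lattices of Periodic Quartic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We treat rigorously the lattice of diffusively coupled quartic maps. For every dimension and every coupling $0<\epsilon<1$ we find an open set of parameters where almost every bounded orbit of the single map tends to one period-two cycle while, from random initial conditions, almost surely no site of the infinite lattice does. The proof shows that a long laminar phase can only be created by the simultaneous collapse of a proportionally large region. At one point known from simulations we also show, for an explicit interval of couplings, that the spatial dispersion never dies out.
\end{abstract}
\maketitle

\section{Introduction}

Coupled map lattices (CML) are among the simplest deterministic models of extended systems far from equilibrium. A basic question about them is how much of the behavior of the lattice can be read off from the local map.

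Chat\'e and Manneville \cite{cm} observed that spatial averages over lattices of chaotic maps may keep oscillating while the sites remain disordered. This is known as {\it non-trivial collective behavior} (NTCB). Brunnet and Gallas \cite{bg} then reported that local chaos is not required. In simulations with the quartic map \cite{gallas} they found regions of parameters where the single map is periodic and the lattice does not settle on its orbit. They noted that this might be only a long transient, and tested one point for up to $10^6$ steps. They also suggested that, away from narrow periodic windows, the effect calls for two local attractors.

Most rigorous work on CML uses expanding local maps \cite{expanding}, and does not apply to a map with critical points and an attracting cycle. Direct comparison with a monotone system also fails here. The top of the local map is sent into the basin of the cycle, so a non-decreasing minorant cannot keep any site away from it. Our purpose is to prove the lack of synchronization in the model of Ref.~\cite{bg} itself, for any dimension and for weak as well as strong coupling. We do so by attaching to the lattice a hidden phase which does obey a monotone equation.

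The model is defined on $\mathbb Z^D$, with $D\ge1$ and $0<\epsilon<1$, by
$$
x^{t+1}=Af(x^t),\qquad f(x)=(x^2-a)^2-b,\qquad
(Ay)_i=(1-\epsilon)y_i+\frac{\epsilon}{2D}\sum_{j\sim i}y_j ,
$$
where $f$ acts site by site and $j\sim i$ are nearest neighbors. We write $g=f\circ f$, measure distances in the maximum norm, and regard a finite periodic lattice as a periodic configuration. Initial values lie in $I=[-3/4,3/4]$. They are called {\it random} when they are independent, with a common law whose support is $I$, for instance the uniform one. A site {\it synchronizes} if it converges to the attracting cycle of $f$.

We begin with the parameter space, where we locate a saddle-node cycle on which the critical points $\pm\sqrt a$ land. For $p\ge0$ and $s>0$ let $r>1$ solve
$$r^2-\sqrt{p+r+s^2}=s+p^2,$$
and put $a=s+p^2$, $b=r+s^2$ and $w=r^2-a=\sqrt{p+r+s^2}$. The left side increases with $r\ge1$, so $r$ is unique, and $r,w$ are continuous and increasing in $p$ and $s$. By construction $\{p,-r\}$ is a cycle of $f$, with multiplier $\mu=16psrw$. The points $\pm\sqrt a$ are mapped to $-b$ and then to
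$$M=f(-b)=p+d(d+2w),\qquad d=b^2-r^2=s^2(2r+s^2).$$
We have $f(M)=f(p)$ if $M=\sqrt{p^2+2s}$, that is, if
$$\Psi(p,s):=s(2r+s^2)(d+2w)\left(p+\sqrt{p^2+2s}\right)=2 .$$
The function $\Psi$ increases strictly in both variables, tends to $0$ with $s$, and exceeds $2$ at $s=1/2$. So $\Psi=2$ is a continuous decreasing curve $s(p)<1/2$.

At $(p,s)=(0.16,0.29)$ we have $1.23<r<1.24$ and $1.21<w<1.22$, whence $\Psi<0.29\times2.57\times2.66\times0.94<2$. Thus $s(p)>0.29$ for $p\le0.16$. Along the curve $\mu$ goes from $0$ at $p=0$ to more than $16\times0.16\times0.29\times1.23\times1.21>1$ at $p=0.16$. We call the first point with $\mu=1$ the {\it tip}. It lies near $(a,b)=(0.33,1.34)$, but we shall not use this value.

On the curve, up to the tip, we have $0.29<a<0.53$, $p^2<a/3$ and $f(0)=p^2(2s+p^2)-r<-\sqrt a$. On $[0,p]$ the map $f$ is therefore decreasing and strictly concave, and takes values where it is decreasing and convex. So $g$ is increasing and strictly convex there, and $g'(p)=\mu\le1$ gives
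\begin{equation}
g(x)>x\ \hbox{ on } [0,p),\qquad g^k(0)\uparrow p . \label{rise}
\end{equation}

From now on $p$, $r$, $M$ and $O=\{p,-r\}$ refer to the tip. Fix any $\omega>0$ so small that, at the tip,
\begin{equation}
\omega\le(1-\epsilon)(M-p)/4,\qquad g(M-\omega)<\sqrt a<M-\omega . \label{omega}
\end{equation}
We shall find numbers $\delta,v>0$, positive integers $\ell,t_e,n_0$ and a neighborhood $U$ of the tip, depending only on $D,\epsilon,\omega$, for which the two theorems below hold. Let $B(z)=\{i:|i-z|\le\ell\}$ be the {\it cube} centered at $z$. A site is {\it laminar} when its value is within $\delta$ of $O$. A cube is a {\it seed} if $x^{t_e}\ge1/2$ on it. A cube {\it collapses} at time $t$ if at least $9/10$ of its sites have $x_i^t\ge M-\omega$, that is, if they are together at the top of the map, which is sent back to the cycle.

\medskip\noindent{\bf Theorem 1.} {\it (i) The set $U$ contains a nonempty open set $W$ on which $f$ has a single attracting cycle. This cycle has period two, lies within $\delta/2$ of $O$, and attracts Lebesgue almost every point with bounded orbit.

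(ii) For every $(a,b)\in U$ and random initial conditions, almost surely every site is non-laminar at infinitely many times. In particular, for $(a,b)\in W$ no site synchronizes.}

\medskip\noindent{\bf Theorem 2.} {\it Let $(a,b)\in U$ and let the initial values in $I$ be arbitrary. Suppose that site $i$ is laminar for $t_1\le t\le t_2$, where $t_1\ge t_e$ and $t_2-t_1\ge n_0$, and that a seed is centered within $v(t_2-t_e)$ of $i$. Then at some time $t_0\in[t_e,t_1)$ all cubes centered within $v(t_2-t_0-1)$ of $i$ collapse simultaneously.}

\medskip
We first prove Theorem 2 for a reduced system. Consider nonnegative fields with $u^{t+1}=Ay^t$ for $t\ge0$, and sets of sites $T_t$, such that
\begin{itemize}
\item[(H1)] $y_i^t\ge\min\{1,\,(1-\theta)u_i^t+c(u_i^t)^2\}$ for $i\notin T_t$;
\item[(H2)] $u^t\ge1$ on $T_t$ and at all neighbors of sites of $T_t$.
\end{itemize}
The sites of $T_t$ are allowed to drop to $y=0$. Here $0<c\le1$, and we set
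$$\gamma=c(1-\epsilon)/8,\qquad \kappa=c\gamma/12,\qquad \bar u=\min(u,1).$$
The number $\theta\in(0,\kappa/2]$ will be fixed below. Let
$$P(\phi)=\phi(1-\phi),\qquad R(\phi)=\phi+P(\phi)(\kappa\phi-\theta).$$
Then $R$ is an increasing map of $[0,1]$ onto itself. Direct computation gives $R'=1-\theta+2(\kappa+\theta)\phi-3\kappa\phi^2$ and $P(R)=P\,[1+(1-2\phi)(\kappa\phi-\theta)-P(\kappa\phi-\theta)^2]$. Since $2\theta\le\kappa$,
\begin{equation}
0\le R'\le1-\theta+3\kappa P,\qquad P(R)\le(1-\theta)P+2\kappa P^2 . \label{R}
\end{equation}
The {\it phase started at time $t_0$} is the field with values in $[0,1]$ defined by
$$
\phi^{t_0}=\bar u^{t_0}/2,\qquad \phi^{t+1}=A\psi^t,\qquad
\psi_i^t=\begin{cases}1,& i\in T_t,\\ R(\phi_i^t),& i\notin T_t.\end{cases}
$$
A drop of $u$ is thus recorded as a jump of the phase {\it upwards}, and $\phi^{t+1}\ge AR(\phi^t)$. The key fact is that $u$ cannot be small where the phase is in transit.

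\medskip\noindent{\bf Lemma 1.} {\it At all times $t\ge t_0$, and for all neighbors $i\sim j$,}
\begin{equation}
\gamma P(\phi_i)\le\bar u_i,\qquad |\phi_i-\phi_j|\le\bar u_i+\bar u_j . \label{inv}
\end{equation}

\noindent{\it Proof.} The left sides are at most $1$, so we may replace $\bar u$ by $u$. Both inequalities hold at $t_0$. Assume them at time $t$ and put $\xi_i=y_i-\gamma P(\psi_i)$. Call a site outside $T_t$ {\it large} if $y_i\ge1$ and {\it small} otherwise. Since $\theta\le c$, (H1) and (H2) show that a neighbor of $T_t$ is either in $T_t$ or large.

We have $\xi_i\ge0$ on $T_t$ and $\xi_i\ge3/4$ at large sites. At small sites, (H1) and (\ref{R}) give
$$\xi_i\ge(1-\theta)u_i+cu_i^2-(1-\theta)u_i-2\kappa u_i^2/\gamma\ge cu_i^2/2 .$$
We claim that for $i\sim j$
\begin{equation}
|\psi_i-\psi_j|\le y_i+y_j,\qquad \frac c8(\psi_i-\psi_j)^2\le\xi_i+\xi_j . \label{edge}
\end{equation}
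This is clear if both sites are in $T_t$ or if one is large. Otherwise both are small. With $S=u_i+u_j$, on the segment between $\phi_i$ and $\phi_j$ we have $P\le u_i/\gamma+S\le2S/\gamma$, and so $R'\le1-\theta+cS/2$. Hence
$$|\psi_i-\psi_j|\le(1-\theta)S+c(u_i^2+u_j^2)\le y_i+y_j .$$
Also $R'\le\sqrt2$, so $(\psi_i-\psi_j)^2\le4(u_i^2+u_j^2)$. This proves (\ref{edge}).

As $A$ commutes with translations, applying it to the first part of (\ref{edge}) gives the second part of (\ref{inv}) at time $t+1$. For the first part we use $P(A\psi)=AP(\psi)+V$, where $V=A(\psi^2)-(A\psi)^2$ is a variance. Therefore
$$
\gamma V_i\le\frac{\gamma\epsilon}{2D}\sum_{j\sim i}(\psi_j-\psi_i)^2
\le(1-\epsilon)\frac{\epsilon}{2D}\sum_{j\sim i}(\xi_i+\xi_j)\le(A\xi)_i ,
$$
and $\gamma P(\phi^{t+1})\le A(\gamma P(\psi)+\xi)=Ay^t=u^{t+1}$. $\square$

\medskip
We now fix the scale. The operator $A$ is the kernel of a symmetric, irreducible, aperiodic random walk of finite range. By the local central limit theorem \cite{ll} there is $q=q(D,\epsilon)\in(0,1)$ such that, for all large $\ell$,
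\begin{equation}
A^k(i,j)\ge2q/|B|\qquad\hbox{if }\ \ell^2\le k\le2\ell^2,\quad|i-j|\le3\ell , \label{clt}
\end{equation}
where $|B|=(2\ell+1)^D$. Put
$$\lambda_*=q/8,\qquad\eta=\ell^{-3/2},\qquad\tau=3\ell^2,\qquad\beta=2\eta/\gamma+6D\ell^{-1/2}.$$
Take $\ell$ so large that (\ref{clt}) holds, $\ell^{1/2}\ge64/(\kappa q^3)$ and $\beta<\min(\lambda_*,1/80)$. Then take $\theta$ so small that $(1-\theta)^\tau\ge1/2$. We write $\langle\cdot\rangle_z$ for the average over $B(z)$, and call $B(z)$ {\it active} when $\langle\bar u\rangle_z\ge\eta$.

\medskip\noindent{\bf Lemma 2.} {\it Let $m_0\ge1$ be an integer with $2^{m_0-1}\eta\ge\lambda_*$. If $B(z)$ is active at time $t_0$, the phase started at $t_0$ satisfies $\phi^{t_0+m\tau}\ge\lambda_*$ on $B(0)$ for every integer $m\ge\max(m_0,|z|/\ell)$.}

\medskip\noindent{\it Proof.} Since $\langle\phi^{t_0}\rangle_z\ge\eta/2$, it is enough to prove and iterate the following statement. If $\eta/2\le\lambda\le\lambda_*$ and $\langle\phi^t\rangle_z\ge\lambda$, then $\phi^{t+\tau}\ge2\lambda$ within distance $2\ell$ of $z$.

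Let $\chi^0$ be the multiple of $\phi^t1_{B(z)}$ with $\langle\chi^0\rangle_z=\lambda/2$, and let
$$\chi^{k+1}=A\left[(1-\theta)\chi^k+\sigma_k1_{B(z)}\right],$$
where $\sigma_k=2\lambda/(q\ell^2)$ for $\ell^2\le k<2\ell^2$ and $\sigma_k=0$ otherwise. Always $\chi^k\le1/2+2\lambda/q\le3/4$, and on $[0,3/4]$ we have $R(\chi)\ge(1-\theta)\chi+\kappa\chi^2/4$. While the source is on, (\ref{clt}) gives $\chi^k\ge q\lambda/2$ on $B(z)$, and the choice of $\ell$ gives $\sigma_k\le\kappa(q\lambda/2)^2/4$. Thus $\chi^{k+1}\le AR(\chi^k)$, and by induction $\chi^k\le\phi^{t+k}$.

By (\ref{clt}) again, each of the $\ell^2$ source terms contributes at least $q\sigma_k=2\lambda/\ell^2$ to $\chi^\tau$ at every site within $2\ell$ of $z$. $\square$

\medskip
Set $\delta_0=\gamma(1-\epsilon)\lambda_*/2$, $v=\ell/(2\tau)$, $n_1=2(m_0+1)\tau$ and $n_0=3n_1$.

\medskip\noindent{\bf Lemma 3.} {\it Suppose that $u_0^t<\delta_0$ for $t_1\le t\le t_2$, with $t_1\ge0$ and $t_2-t_1\ge n_0$. Let $C_t=\{z:|z|\le v(t_2-t)\}$, and suppose that a cube centered in $C_0$ is active at time $0$. Then for some $t_0<t_1$ the set $T_{t_0}$ fills at least $9/10$ of every cube centered in $C_{t_0+1}$.}

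\medskip\noindent{\it Proof.} Let $t_0$ be the last time $t\le t_2-n_1$ at which a cube centered in $C_t$ is active, and start the phase at $t_0$. By Lemma 2 there is a time $t'$ with
\begin{equation}
t_0<t'\le(t_0+t_2+n_1)/2\le t_2,\qquad\phi^{t'}\ge\lambda_*\ \hbox{ on }B(0). \label{arrive}
\end{equation}

Suppose first that $t_0\ge t_1$, and put $\rho=2\delta_0/\gamma=(1-\epsilon)\lambda_*$. Since $P(\phi)\ge\min(\phi,1-\phi)/2$, Lemma 1 shows that during $[t_0,t']$ either $\phi_0<\rho$ or $\phi_0>1-\rho$. The first case holds at $t_0$. It persists, because $0\notin T_t$ and $R(\phi)\le2\phi$ give $\phi_0^{t+1}\le2\rho(1-\epsilon)+\epsilon\le1-\rho$. This contradicts (\ref{arrive}). So $t_0<t_1$, and then (\ref{arrive}) gives $t'\le t_2-n_1$.

Hence no cube centered at $z\in C_t$ is active for $t_0<t\le t'$. Join two independent uniform sites $i,j$ of such a cube by changing one coordinate at a time. The path lies on $D$ lines of the cube, each uniformly distributed among its parallels. By Lemma 1 the mean of $|\phi_i-\phi_j|$ is at most $2D(2\ell+1)\eta$, so the variance of $\phi$ in the cube is at most $3D\ell^{-1/2}$. Using Lemma 1 once more,
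$$P(\langle\phi\rangle_z)\le\langle P(\phi)\rangle_z+3D\ell^{-1/2}\le\beta/2 .$$
Each of these cubes is therefore {\it low}, $\langle\phi\rangle_z\le\beta$, or {\it high}, $\langle\phi\rangle_z\ge1-\beta$.

Moving a cube by one step changes the average of a field with values in $[0,1]$ by at most $1/(2\ell+1)\le\beta$. This has two consequences. At each of these times the cubes centered in $C_t$ are all low or all high. Also, for every $z$ and $t\ge t_0$,
\begin{equation}
|\langle\phi^{t+1}\rangle_z-\langle\psi^t\rangle_z|\le\beta . \label{shift}
\end{equation}
By (H2), $T_t$ fills less than a fraction $\eta\le\beta$ of an inactive cube. So if $B(0)$ is low at a time $t\in(t_0,t')$, then $\langle\phi^{t+1}\rangle_0\le4\beta$ and it stays low. But it is not low at $t'$, by (\ref{arrive}).

It follows that $B(0)$, and with it every cube centered in $C_{t_0+1}$, is high at time $t_0+1$. By (\ref{shift}), $\langle\psi^{t_0}\rangle_z\ge1-2\beta$ for these cubes. Outside $T_{t_0}$ we have $\psi^{t_0}\le R(1/2)\le3/4$, so the fraction of sites outside $T_{t_0}$ is at most $8\beta\le1/10$. $\square$

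\medskip\noindent{\it Proof of Theorem 2.} We work first at the tip. Put $K=|f'(p)|$ and choose $h>0$ with
$$(p+h)^2<a/3,\qquad h\le\epsilon(M-p)/(4D),\qquad Kh<f(M)-f(M-\omega).$$
For a small $\zeta>0$ and a much smaller $\zeta'>0$ define
$$p_0=p-\zeta,\qquad p_1=f(p_0)+\zeta',\qquad M_1=f(-b-\zeta')+\zeta'\le M+\omega,$$
and the bands $J_0=[p_0,M_1]$ and $J_1=[-b-\zeta',p_1]$. Since $f(M)=f(p)<f(p_0)$ and $g(p_0)>p_0$, the map $f$ sends each band into the interior of the other.

As $a>9/32$, we have $g(I)\subset[g(0),M]$. Moreover $g([x,M])=[g(x),M]$ for $0\le x\le p$. By (\ref{rise}), $g^k(I)$ lies in the interior of $J_0$ for some $k\ge1$, and we set $t_e=2k$. Averaging preserves intervals. So from time $t_e$ on all values, before and after averaging, lie alternately in $J_0$ and $J_1$.

Write $x=p_0+hu$ at even times and $x=p_1-Khu$ at odd times. Then $u\ge0$ and $u^{t+1}=Ay^t$, where $y=G_0(u)$ at even times and $y=G_1(u)$ at odd times, with
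$$G_0(u)=\frac{p_1-f(p_0+hu)}{Kh},\qquad G_1(u)=\frac{f(p_1-Khu)-p_0}{h}.$$
Since $f''(x)=12x^2-4a$, both maps have $G_j''\ge2c$ on $[0,1]$ for some $c\in(0,1]$ independent of $\zeta,\zeta'$. This $c$ fixes $\ell,\theta,\delta_0,v,n_0$ as above. We have $G_j(0)>0$, and $G_j'(0)\to1$ as $\zeta,\zeta'\to0$ because $\mu=1$. So for small $\zeta,\zeta'$,
$$G_j(u)>(1-\theta)u+cu^2\qquad\hbox{on }[0,1].$$

Let $T_t=\{i:x_i^t\ge M-\omega\}$, which is empty at odd times. As $G_1$ is increasing, $G_1>1$ for $u\ge1$. For $x\in[p_0+h,M-\omega]$ the minimum of $G_0$ is at an endpoint. It exceeds $1$ at the left endpoint by the last display, and at the right one because $p_1>f(M)$ and by the choice of $h$. This is (H1).

If $i\in T_t$, its value $X=f(x_i^{t-1})$ before averaging satisfies $(1-\epsilon)(M_1-X)\le M_1-x_i^t\le2\omega$. By (\ref{omega}), $X\ge(M+p)/2$. Every neighbor $j$ then has
$$x_j^t-p_0\ge\frac{\epsilon}{2D}\,\frac{M-p}{2}\ge h,$$
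and also $x_i^t-p_0\ge h$. This is (H2).

The inclusions of the bands, the inclusion of $g^k(I)$ and the lower bounds on $G_j$ are strict and concern compact intervals. They persist for $(a,b)$ in a neighborhood $U$ of the tip, with the bands and coordinates kept fixed. Put $\delta=\delta_0h\min(1,K)/2$. For small $\zeta,\zeta'$ a laminar site has $u<\delta_0$, and a seed is active because $p+h<1/2$. Theorem 2 is now Lemma 3, with time counted from $t_e$ and $i$ as the origin. $\square$

\medskip\noindent{\it Proof of Theorem 1.} (i) Take a point of the curve $\Psi=2$ just before the tip. Its cycle is attracting and close to $O$. The critical points $\pm\sqrt a$ land on it, and $0$ converges to it by (\ref{rise}). The attraction of all three critical points is an open condition, and this gives $W$. A real polynomial whose critical points are all attracted to one attracting cycle has no other attracting cycle, and its remaining bounded real orbits form an expanding set of zero length \cite{dmvs}.

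(ii) By (\ref{omega}) we may shrink $U$, before choosing $W$, so that on it
$$1/2<\sqrt a<3/4,\qquad g(0)<\sqrt a,\qquad g(M-\omega)<\sqrt a<M-\omega<g(\sqrt a).$$
Then $g$ has a fixed point $Q\in(\sqrt a,M-\omega)$, and $g(x_*)=Q$ for some $x_*\in(0,\sqrt a)\subset I$. Fix an even $t\ge2$. If the initial values within distance $\ell+t$ of $z$ are close enough to $x_*$, then $1/2<x^t<M-\omega$ on $B(z)$. This event has positive probability, independently for distant cubes. Almost surely, then, there is a seed, and at each time $t\ge t_e$ some cube does not collapse.

If a site were laminar for all $t\ge t_1$, we could let $t_2\to\infty$ in Theorem 2. Only finitely many $t_0$ are available, so at one of them every cube of the lattice would collapse, a contradiction. $\square$

\medskip
The last argument has two further consequences for $(a,b)\in W$, where the synchronized state is linearly stable. First, take this state and set the initial values close to $x_*$ on one large enough finite block. A seed appears, and distant cubes cannot collapse. Hence {\it every} site leaves the laminar state infinitely often, so a finite perturbation prevents synchronization forever. Second, a finite periodic lattice with a seed can synchronize only if at a single instant $9/10$ of all its sites lie at or above $M-\omega$.

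We turn to the point $a=0.35$, $b=1.35$ examined in Ref.~\cite{bg}. The two values reported there as fixed points are exchanged by $f$, and they form its only attracting cycle. Indeed $g$ maps $[-0.11,0.11]$ into itself with $|g'|<0.9$, and this interval contains both $0$ and $g^2(\pm\sqrt a)=0.107\ldots$. We do not claim that this point belongs to $U$. For a range of couplings, however, a direct argument applies there and gives bounds uniform in time.

\medskip\noindent{\bf Theorem 3.} {\it Let $a=0.35$, $b=1.35$ and $0.03\le\epsilon\le0.05$, with random initial conditions of law $\nu$. Put $\alpha=\nu([0.33,0.75])\,\nu([-0.13,0.13])^{2D}>0$. For $t\ge1$ the spatial average alternates between $[-1.35,-1.2275]$ and $[-0.012,0.8183]$. On the infinite lattice the spatial variance is almost surely at least $\alpha/100$ at all even times. A periodic lattice of side $L\ge3$ synchronizes with probability at most $(1-\alpha)^{\lfloor L/3\rfloor^D}$.}

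\medskip\noindent{\it Proof.} Write $f(x)=-1.2275-e(x)$, with $e(x)=0.7x^2-x^4$, and $H(E)=f(-1.2275-E)$. Two steps of the lattice give $x'=AH(E)$ with $E=Ae(x)$. For $|x|\le0.82$ we have $0\le e\le0.1225$. On this range $H$ increases and stays in $[-0.012,0.8183]$. This proves the statement on averages.

If $|x_j|\le0.13$, then $e(x_j)\le0.01155$. Whatever the neighbors do, $E_j\le0.0171$ and $H(E_j)\le0.088$. So
$$-0.012\le x_j'\le0.95\times0.088+0.05\times0.8183<0.13 .$$
Now let $x_0\in[0.33,0.772]$, with all its neighbors in $[-0.13,0.13]$. Then $e(x_0)\ge0.0619$, so $0.0588\le E_0\le0.1192$ and $0.3518\le H(E_0)\le0.7922$. Therefore
$$0.33<0.95\times0.3518-0.05\times0.012\le x_0'\le0.97\times0.7922+0.03\times0.088<0.772 .$$
This pattern is thus permanent, and initially it has probability $\alpha$ at each site. At even times the mean squared difference of two neighbors is then at least $0.2^2\alpha$, and it is at most four times the variance. By the ergodic theorem this variance equals the spatial one. A periodic lattice has $\lfloor L/3\rfloor^D$ disjoint places for the pattern. $\square$

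\medskip
The tests of NTCB used in Ref.~\cite{bg} concern fluctuations and robustness. In the setting of Theorem 1 the spatial average alternates between the disjoint bands $J_0$ and $J_1$. Sites farther apart than $2t$ are independent at time $t$, so an average over $N$ sites has variance at most $(4t+1)^D/N$. This is the $N^{-1/2}$ law as an upper bound at each fixed time. By the Borel--Cantelli lemma, the density $\varrho_t$ of non-laminar sites obeys $\sum_t\varrho_t=\infty$, which rules out exponential relaxation to the cycle. As for robustness, the proof of Theorem 2 used only strict bounds on the values of the local map. It still holds if each site, at each time, uses its own map uniformly close to the one at the tip. This covers small disorder and small bounded noise.

The invasion of a linearly stable state by an active one is the familiar picture of spatiotemporal intermittency \cite{sti}, and very long transients in lattices of periodic maps are reviewed in Ref.~\cite{pt}. Those studies are numerical or heuristic. Vortkamp {\it et al.} \cite{vort} found a related effect for two coupled populations, each of which would almost surely die out alone. On the rigorous side, Berger and Bunimovich \cite{bb} obtained chaotic motion of individual sites from regular local maps having a sufficiently expanding horseshoe. Bagnoli and Rechtman \cite{br} gave smooth stable maps whose lattice runs a cellular automaton on binary data. Monotone comparison proves survival in some non-monotone lattice models whose empty state is unstable \cite{birk}. We know of no earlier proof that covers a smooth map with an attracting cycle, continuously distributed initial data and arbitrary coupling.

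Some of our ingredients are classical. Lemma 2 is a discrete form of the growth and spreading arguments of Fujita and of Aronson and Weinberger \cite{faw}. Passing to a phase near a saddle-node recalls the work of Ermentrout and Kopell \cite{ek}. Theorem 3 uses invariant intervals, as in proofs of propagation failure \cite{keener}. The new steps are the pointwise comparison of Lemma 1 and its use in Lemma 3.

We conclude that the lack of synchronization of periodic quartic maps is not a transient of the infinite lattice, and that it needs no second attractor. It occurs near one point of the parameter plane for all $D$ and $0<\epsilon<1$. One aspect of NTCB remains open. Outside the range of Theorem 3 we have not proved that the density of non-laminar sites, or the spatial variance, stays bounded away from zero. By Theorem 2, a bound on the density averaged over time would follow if the probability of a collapse of radius $n$ had a bound summable in $n$ and uniform in time.

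\end{document}
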